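\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\RR}{\mathbb R}
\newcommand{\bR}{\mathbf R^+}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Sharp Ricci curvature bounds on Ricci flows with bounded scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the $L^4$ Ricci curvature bound and the $L^2$ Riemannian curvature bound on Ricci flows with bounded scalar curvature can be improved. In dimension four there is a sharp threshold for the entropy. If the entropy is bounded below by a constant greater than $-\log 3$, the $L^4$ bound improves to a pointwise bound. For any lower bound less than $-\log3$, the exponent $4$ is optimal in every dimension $n\ge4$. For the full curvature tensor the threshold is $-\log 2$ in every dimension, and above it both estimates improve.

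More generally, for any entropy bound, we show that the Ricci curvature of a four-dimensional flow is bounded wherever one half of the Weyl tensor has small energy. Optimality follows from the construction of an exponentially growing Eguchi--Hanson bubble inside a Gibbons--Hawking orbifold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A recurring question in geometric analysis is how much of the curvature tensor is controlled by one of its traces. On a noncollapsed manifold with bounded Ricci curvature, the full curvature is locally bounded in $L^2$. This is due to Cheeger and Naber \cite{CN} in dimension four and to Jiang and Naber \cite{JN} in general.

For Ricci flows one assumes only a bound on the scalar curvature $R$. Simon \cite{S} and Bamler--Zhang \cite{BZ} proved $L^2$ curvature bounds for such flows in dimension four. In every dimension, the work of Bamler \cite{B18} and an inequality of Wang \cite{W} bound $\Ric$ in $L^p$ and $\Rm$ in $L^{p/2}$ for all $p<4$. Huang and Zhang \cite{HZ} recently obtained the endpoint $p=4$ for $n\le7$. Degenerations of Einstein metrics explain the exponent $2$ for $\Rm$, but say nothing about the exponent $4$ for $\Ric$. In dimension four one might even hope for a pointwise Ricci bound, since by a recent preprint these flows have no finite time singularities \cite{O1}, unlike flows in high dimensions \cite{O2}. We therefore ask:
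\textit{Can the exponent $4$ in the Ricci curvature estimate be improved?}

The answer depends on the entropy, so we give the two hypotheses of \cite{HZ} separate constants.

\begin{theorem}\label{main}
Let $(M^n,(g(t))_{t\in[-2,0]})$, $n\ge4$, be a compact Ricci flow such that
\begin{enumerate}
\item[$(1)$] $|R|\le A$ on $M\times[-2,0]$;
\item[$(2)$] Perelman's entropy satisfies $\nu[g(-2),4]\ge-Y$.
\end{enumerate}
Then the following hold for all $x\in M$ and $t\in[-1,0]$.
\begin{enumerate}
\item[$(a)$] \textbf{Pointwise Ricci curvature bound:} if $n=4$ and $Y<\log3$, then
\[|\Ric|(x,t)\le C(A,Y).\]
\item[$(b)$] \textbf{Higher integrability:} if $Y<\log2$ and $0<p<5$, then
\[\int_{B_{g(t)}(x,1)}\big(|\Ric|^p+|\Rm|^{p/2}\big)\,d\Vol_{g(t)}\le C(n,A,Y,p).\]
\end{enumerate}
\end{theorem}

We write $\cF(n,A,Y)$ for the class of flows satisfying (1) and (2). Beyond these thresholds no improvement of the exponents is possible.

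\begin{theorem}\label{sharp}
Let $n\ge4$ and $A>0$.
\begin{enumerate}
\item[$(a)$] \textbf{Optimality of the $L^4$ bound:} if $Y>\log3$, there are $c>0$, numbers $s_i\to0$, flows $g_i\in\cF(n,A,Y)$ and points $x_i$ such that, at time $0$,
\[\Vol\big(B(x_i,1)\cap\{|\Ric|\ge c\,s_i^{-1}\}\big)\ge c\,s_i^4 .\]
In particular $\int_{B(x_i,1)}|\Ric|^p\to\infty$ for every $p>4$.
\item[$(b)$] \textbf{Optimality of the $L^2$ bound:} if $Y>\log2$, the same holds with the set $\{|\Rm|\ge c\,s_i^{-2}\}$. In particular $\int_{B(x_i,1)}|\Rm|^{p}\to\infty$ for every $p>2$.
\end{enumerate}
\end{theorem}

Thus in dimension four the critical exponent for $\Ric$ jumps from $\infty$ to $4$ at $Y=\log3$. The main new statements are the two parts $(a)$. The parts $(b)$ adapt standard arguments and are included to complete the picture. We do not decide the borderline values of $Y$, nor whether some $p>4$ is admissible for $\Ric$ when $n\ge5$ and $\log2\le Y\le\log3$. Theorem \ref{main}$(a)$ uses a classification theorem from the recent preprint of Yan \cite{Y}. The other results do not, and no proof below uses \cite{HZ}.

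Behind Theorem \ref{main}$(a)$ is an estimate which holds for every $Y$. Knopf \cite{K} and Cao \cite{C} controlled the Ricci tensor by the scalar curvature and the full Weyl tensor. In dimension four half of the Weyl tensor suffices, and it is only needed in $L^2$.

\begin{theorem}\label{half}
For all $A,Y$ there are $\varepsilon_0>0$ and $C<\infty$ with the following property. Let $g\in\cF(4,A,Y)$ be a flow on an oriented manifold, $t_0\in[-1,0]$ and $0<s\le1$. If
\[\int_{B_{g(t)}(z,s)}|W^+|^2\,d\Vol_{g(t)}\le\varepsilon_0\qquad\text{for all }t\in[t_0-s^2,t_0],\]
then $|\Ric|(z,t_0)\le Cs^{-2}$.
\end{theorem}

The same holds for $W^-$. So $\Ric$ can be large only where both halves of the Weyl tensor concentrate. The simplest such configuration is a Gibbons--Hawking orbifold asymptotic to $\RR^4/\mathbb Z_3$, with an oppositely oriented Eguchi--Hanson space glued in at its singular point. This is the source of the constant $\log 3$.

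That the curvature of an orbifold obstructs its desingularization was discovered by Biquard \cite{Bi}, whose work also suggests using the curvature of $\Lambda^+$. That the obstruction drives the growth of bubbles under Ricci flow is due to Brendle--Kapouleas \cite{BK} and Deruelle--Ozuch \cite{DO}, who worked on compact orbifolds. We need a noncompact background and the sharp size of the scalar curvature. We obtain both from an explicit approximate solution and one energy estimate.

\subsubsection*{Outline of this paper}
Section 2 collects background. In Section 3 we rescale a flow by its Ricci curvature and prove curvature decay on the neck regions. Section 4 proves Theorem \ref{half}. In Section 5 we construct the approximate solution, and in Section 6 we show that a Ricci flow follows it. Theorems \ref{main} and \ref{sharp} are proved in Section 7. The appendix estimates the entropy of the examples and makes them compact.

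\subsubsection*{Declaration on the Use of AI}
This paper was written by an AI system.

\section{Preliminaries}

\subsection{Basic computations in dimension four}
On an oriented four-manifold, the curvature $F$ of the bundle $\Lambda^+$ splits as $F=\bR+\bE$. The self-dual part is $\bR=W^++R/12$, and the anti-self-dual part $\bE$ is the trace-free Ricci tensor. The Bianchi identity $d^\nabla\bE=-d^\nabla\bR$ and the Weitzenb\"ock formula give
\begin{equation}\label{ellE}
-\Delta|\bE|\le C|\Rm||\bE|+C|\nabla^2\bR|.
\end{equation}
Along the Ricci flow, with Uhlenbeck's trick, Hamilton \cite{H} showed that
\begin{equation}\label{evol}
(\partial_t-\Delta)\bR=\bR*\bR+\bE*\bE .
\end{equation}
Note that $W^-$ does not appear in \eqref{evol}.

All four-orbifolds below have isolated singular points. A Ricci-flat ALE four-orbifold $Z$ has $|\Rm|=O(\rho^{-6})$, where $\rho$ is the radius at infinity \cite{BKN}. Volume comparison on the orbifold universal cover shows that $\pi_1(Z_{\rm reg})$ is finite.

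\begin{lemma}[Vanishing of exact forms]\label{vanish}
Let $Z$ be an oriented Ricci-flat ALE four-orbifold. Let $\beta$ be a bounded exact anti-self-dual two-form on $Z_{\rm reg}$ which tends to zero at infinity. Then $\beta=0$.
\end{lemma}

\begin{proof}
The form is harmonic, so $-\Delta|\beta|\le C\rho^{-6}|\beta|$ near infinity. The maximum principle, with barriers $\rho^{-2}-\rho^{-3}$ and $1+\rho^{-1}$, gives $|\beta|=O(\rho^{-2})$.

Write $\beta=d\alpha$. Let $\chi$ be a standard cutoff function whose gradient is supported in small dyadic annuli around the singular points and a large one at infinity. Then $\int\chi|\beta|^2=\int d\chi\wedge\alpha\wedge\beta$. An annulus $\mathcal A$ of radius $s$ has $H^1=H^2=0$ over $\RR$. Hence on $\mathcal A$ we may replace $\alpha$ by a primitive with $\|\alpha\|_{L^2(\mathcal A)}\le Cs\|\beta\|_{L^2(\mathcal A)}$, without changing the integral. Thus
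\[\int\chi|\beta|^2\le C\sum_{\mathcal A}\int_{\mathcal A}|\beta|^2 .\]
The right side stays bounded as $\chi\to1$, so $\beta\in L^2$. It then tends to zero.
\end{proof}

\begin{theorem}[\cite{Y}, Theorem 1.3]\label{yan}
A smooth Ricci-flat ALE four-manifold whose group at infinity has order two is isometric to the Eguchi--Hanson space, up to scaling.
\end{theorem}

\subsection{Regularity of Ricci flows with bounded scalar curvature}
Recall that $\nu[g,T]$ is the infimum, over $0<\tau\le T$ and $\|u\|_{L^2}=1$, of
\[\int\big(4\tau|\nabla u|^2+\tau Ru^2-u^2\log u^2\big)-\tfrac n2\log(4\pi\tau)-n .\]
Along the flow, $\nu[g(t),T]\ge\nu[g(s),T+t-s]$ for $s\le t$ \cite{P}. Passing to a finite cover does not decrease $\nu$, as one sees by summing $u^2$ over the fibres.

The curvature radius $r_{\Rm}(x,t)$ is the supremum of all $s$ with $|\Rm|\le s^{-2}$ on $B_{g(t)}(x,s)$. For flows in $\cF(n,A,Y)$, times $t\in[-3/2,0]$ and $s\le1$, we have \cite{P,Z1,Z2,W,BZ}
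\begin{gather}
C^{-1}s^n\le\Vol B(x,s)\le Cs^n,\qquad
\|u\|_{L^{2n/(n-2)}}^2\le C_S\big(\|\nabla u\|_{L^2}^2+\|u\|_{L^2}^2\big),\label{basic}\\
|\Ric|\le C\max\{1,r_{\Rm}^{-1}\},\label{wang}
\end{gather}
with constants depending only on $n,A,Y$.

Let $\cX$ be the class of pointed Gromov--Hausdorff limits of $(M_i,Q_ig_i(t_i),x_i)$, where $g_i\in\cF(n,A,Y)$, $t_i\in[-3/2,0]$ and $Q_i\to\infty$.

\begin{theorem}[Bamler \cite{B18,B17}]\label{bamler}
Every such sequence has a convergent subsequence. The limit $X$ is the completion of a connected Ricci-flat $n$-manifold $X_{\rm reg}$, on which the convergence is smooth. The singular set consists of the limits of points whose rescaled curvature radius tends to zero, and it has Minkowski dimension at most $n-4$. The Bishop--Gromov inequality holds on $X$. All tangent cones, including those at infinity, are metric cones, and a point is regular if and only if it has a Euclidean tangent cone.
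\end{theorem}

By a diagonal argument, $\cX$ is closed under rescaling and under limits, and limits of singular points are singular.

\begin{lemma}\label{cones}
If $\RR^{n-4}\times C(\Sigma)\in\cX$, then $\Sigma=S^3/\Gamma$ with $\Gamma$ acting freely and $|\Gamma|\le e^Y$.
\end{lemma}

\begin{proof}
The singular set is invariant under translations and dilations and has dimension at most $n-4$, so it lies in the axis. Thus $\Sigma$ is a connected closed three-manifold with $\Ric=2g$, that is, a space form. The entropy inequality passes to functions compactly supported in the regular part. Approximating the Gaussian centered on the axis by such functions gives $-\log|\Gamma|\ge-Y$.
\end{proof}

\section{Neck regions}

In this section and the next, $n=4$ and all manifolds are oriented.

\begin{definition}[Ricci blow-up sequence]
A \emph{Ricci blow-up sequence} consists of parabolic rescalings $g_i(t)$, $t\in[-1,0]$, by factors $Q_i\to\infty$, of flows in $\cF(4,A,Y)$ restricted to $[-3/2,0]$, and of points $x_i$, such that for some $L_i\to\infty$
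\begin{equation}\label{blow}
|\Ric|(x_i,0)=1,\qquad|\Ric|\le4\ \text{ on }B_{g_i(0)}(x_i,L_i)\times[-1,0].
\end{equation}
\end{definition}

\begin{lemma}[Point selection]\label{pick}
Suppose that flows in $\cF(4,A,Y)$ satisfy $s_i^2|\Ric|(z_i,t_i)\to\infty$, where $t_i\in[-1,0]$ and $s_i\le1$. Then they admit a Ricci blow-up sequence for which the regions in \eqref{blow} come from subsets of $\{(x,t):t_i-s_i^2\le t\le t_i,\ d_t(z_i,x)<s_i\}$.
\end{lemma}

\begin{proof}
We follow \cite[\S10.1]{P}. Put $L=(s_i^2|\Ric|(z_i,t_i))^{1/4}$. For a point $(\bar x,\bar t)$ with $Q=|\Ric|(\bar x,\bar t)$, let
\[U=\{(x,t):\bar t-L^2/Q\le t\le\bar t,\ d_t(z_i,x)\le d_{\bar t}(z_i,\bar x)+LQ^{-1/2}\}.\]
Starting from $(z_i,t_i)$, replace $(\bar x,\bar t)$ by a point of $U$ with $|\Ric|>4Q$ as long as one exists. The process stops, and the final set $U$ lies within distance $2s_i/L$ and time $2s_i^2/L^2$ of $(z_i,t_i)$. By \cite[Lemma 8.3(b)]{P}, which requires only a Ricci bound near the two endpoints, $\partial_td_t(z_i,x)\ge-CQ^{1/2}$ while $(x,t)$ stays at distance $Q^{-1/2}$ inside $U$. So for large $L$ the set $U$ contains $B_{g(\bar t)}(\bar x,\frac12LQ^{-1/2})\times[\bar t-Q^{-1},\bar t]$. Now rescale by $Q$.
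\end{proof}

Fix a Ricci blow-up sequence. We pass to subsequences freely, and constants may depend on the sequence but not on $i$. We have $|R|\le A/Q_i$, and the Sobolev inequality \eqref{basic} holds with lower order term $Q_i^{-1}\|u\|^2$. Put $r=\min\{1,r_{\Rm}(\cdot,0)\}$, which is $1$-Lipschitz.

There is $\tau_0>0$ such that, on $B(x_i,L_i/2)\times[-\tau_0,0]$,
\begin{equation}\label{reg}
|\nabla^j\Rm|\le C_jr^{-2-j},\qquad|\nabla^j\Ric|\le C_jr^{-j},\qquad C^{-1}r\le\min\{1,r_{\Rm}(\cdot,t)\}\le Cr .
\end{equation}
Indeed, if $r_{\Rm}(x,t')\ge s$ for some $t'\in[-\tau_0,0]$ and $s\le1$, then by noncollapsing $g(t')$ is $C^0$-close to Euclidean on $B(x,cs)$. As $|\partial_tg|\le8$, this remains true at all times in $[-2\tau_0,0]$ if $\tau_0$ is small. Pseudolocality \cite{P}, Shi's estimates and interior estimates for the linear equation $\partial_t\Ric=\Delta_L\Ric$ then give \eqref{reg}. Here $\Delta_L$ is the Lichnerowicz Laplacian.

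By \cite{CN}, $\int|\Rm|^2$ is bounded on balls of bounded radius, at every time in $[-\tau_0,0]$. By orbifold compactness \cite{A89,A90,BKN}, $(M_i,g_i(0),x_i)$ converges to an orbifold $(X,x_\infty)$. Its singular points have nontrivial groups and are exactly the limits of points with $r\to0$. The convergence is smooth on $X_{\rm reg}\times[-\tau_0,0]$. The limit flow has $R=0$, hence is static and Ricci-flat. By \eqref{blow}, $x_\infty$ is singular. In the same way, a limit of further rescalings of $g_i(t_i)$ near $x_i$, with $t_i\in[-\tau_0,0]$, is a Ricci-flat ALE orbifold. If it is flat, it is $\RR^4/\Gamma$.

Let $D=B_{g_i(0)}(x_i,d_0)$, where $d_0$ is so small that $x_\infty$ is the only singular point of $\bar B(x_\infty,2d_0)$. Then $r\ge c$ on a collar of $\partial D$. A point with $r\le s<1$ has a definite amount of $\int|\Rm|^2$ within distance $Cs$ \cite[Lemma 7.1]{BZ}. A covering argument therefore gives
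\begin{equation}\label{vol}
\Vol(D\cap\{r\le s\})\le Cs^4 .
\end{equation}
For $k\ge0$ and a fixed time $t\in[-\tau_0,0]$, put
\[D_k=D\cap\{2^{-k-1}<r\le2^{-k}\},\qquad\omega_k=4^{-k}\sup_{D_k}|\Rm|(\cdot,t),\]
with $\sup\varnothing=0$. The next lemma is a version of Bando's neck estimate for Einstein metrics \cite{Ba}.

\begin{lemma}[Curvature decay on neck regions]\label{neck}
There are $m,N_0,C$ such that for all large $i$ and all $t\in[-\tau_0,0]$ there is a set $\mathcal B$ of at most $N_0$ nonnegative integers with
\[\omega_k\le C\sum_{l\in\mathcal B}2^{-|k-l|/m}\qquad\text{for all }k .\]
\end{lemma}

\begin{proof}
Write $\omega_k^*=\max_{|j-k|\le m}\omega_j$. We claim that for some $m$ and all $i,k\ge m$,
\begin{equation}\label{three}
\omega_k^*\le1/m\quad\Longrightarrow\quad\omega_k\le\tfrac14\omega_k^*+m4^{-k}.
\end{equation}
Otherwise take counterexamples with $m\to\infty$, and rescale by $4^k$ at a point of $D_k$ where $|\Rm|\ge\frac124^k\omega_k$. The limit is flat. It is not $\RR^4$, by the definition of $D_k$ and \eqref{reg}. So it is $\RR^4/\Gamma$, and $2^kr$ is comparable to the distance $\rho$ from the vertex.

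In the rescaled metrics, on compact sets away from the vertex, $|\Rm|\le C\omega_k\rho^{-2}$ and $|\nabla^j\Ric|\le C_j4^{-k}\le C_j\omega_k/m$. By the equation $\Delta\Rm=\Rm*\Rm+\nabla^2\Ric$, the tensors $\Rm/\omega_k$ converge smoothly to a nonzero tensor $K$. It is harmonic and divergence free, and $|K|\le C\rho^{-2}$. On $\RR^4\setminus\{0\}$ the first and last properties force $K=\rho^{-2}K_0$ with $K_0$ constant. The divergence condition then reads $K_0(x,\cdot,\cdot,\cdot)=0$ for all $x$. So $K=0$, a contradiction.

Let $\mathcal B$ consist of the $k$ with $k<m$ or $\omega_k^*>1/m$. By \eqref{reg}, each $j$ with $\omega_j>1/m$ accounts for a definite amount of $\int|\Rm|^2$ in the region where $r$ is comparable to $2^{-j}$. So $|\mathcal B|\le N_0$. Put $\phi_k=\sum_{l\in\mathcal B}2^{-|k-l|/m}$. Then $\phi_k\ge4^{-k}$, and $\phi_j\le2\phi_k$ for $|j-k|\le m$. The maximum $H$ of $\omega_k/\phi_k$ is attained, since only finitely many $D_k$ are nonempty. If it is attained in $\mathcal B$, then $H\le C$ by \eqref{reg}. Otherwise \eqref{three} gives $H\le H/2+m$.
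\end{proof}

\section{Ricci estimate from half of the Weyl tensor}

\begin{proposition}\label{key}
There is $\varepsilon_0>0$, depending only on $C_S$, such that no Ricci blow-up sequence satisfies both of the following:
\begin{enumerate}
\item[(i)] $\int_D|W^+|^2\,d\Vol_{g_i(t)}\le\varepsilon_0$ for all $t\in[-\tau_0,0]$;
\item[(ii)] $W^+=0$ on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that both hold.

\emph{Step 1: estimates for $\bR$.} By \eqref{evol}, the function $u=1+|\bR|$ satisfies $(\partial_t-\Delta)u\le C|\bR|u+Cu$. Let $\chi$ be a cutoff function on $D$ with gradient supported in the collar, where all curvature quantities are bounded. Test with $\chi^2u^{2k-1}$ for $k=1,2$. For small $\varepsilon_0$ the term
\[\int|\bR|\chi^2u^{2k}\le\|\bR\|_{L^2(D)}\|\chi u^k\|_{L^4}^2\]
is absorbed by the Sobolev inequality. The case $k=1$ bounds $\iint|\nabla u|^2$, and hence $\|u\|_{L^4}$ at some time in $[-\tau_0,-3\tau_0/4]$. The case $k=2$ propagates this bound to later times. Moser iteration now gives $|\bR|\le C$ on $D\times[-\tau_0/2,0]$. Testing \eqref{evol} with $\chi^2\bR$ then bounds $\iint|\nabla\bR|^2$.

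Next differentiate \eqref{evol}. Since $\bR$ is a section of $\Lambda^+\otimes\Lambda^+$, the commutator of $\nabla$ with $\partial_t-\Delta$ involves only $\Ric$, $F$ and their first derivatives. By \eqref{reg},
\[|(\partial_t-\Delta)\nabla\bR|\le C|\nabla\bR|+Cr^{-1}.\]
By \eqref{vol}, $r^{-1}$ is bounded in $L^q(D)$ for every $q<4$, in particular for some $q>2$. Moser iteration gives $|\nabla\bR|\le C$ on $D\times[-\tau_0/4,0]$. Interior estimates at scale $r$ give $|\nabla^2\bR|\le C/r$ at time $0$. By (ii), $\bR\to0$ smoothly away from $x_\infty$. Therefore, at time $0$,
\begin{equation}\label{Rplus}
\sup_D|\bR|\to0,\qquad\|\nabla^2\bR\|_{L^3(D)}\to0 .
\end{equation}
From now on we work at time $0$.

\emph{Step 2: the largest scale at which $\bE$ survives.} By the Sobolev inequality, the Dirichlet Green's function of $D$ is at most $Cd(x,y)^{-2}$. This kernel is bounded in $L^{3/2}$, and $\bE\to0$ on $\partial D$. So \eqref{ellE} and \eqref{Rplus} give
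\[|\bE|(x)\le o(1)+C\int_Dd(x,y)^{-2}|\Rm||\bE|(y)\,dy .\]
For $x\in D_k$ we have $\int_{D_j}d(x,y)^{-2}dy\le C4^{-j}\min\{1,4^{k-j}\}$, by \eqref{vol} and because $d(x,y)\ge c2^{-k}$ when $j\ge k+3$. Put $u_k=\sup_{D_k}|\bE|\le4$, and $u_k=0$ for $k<0$. By Lemma \ref{neck}, uniformly in $k$,
\begin{equation}\label{uk}
u_k\le o(1)+C\sum_{l\in\mathcal B}\sum_j\min\{1,4^{k-j}\}\,2^{-|j-l|/m}u_j .
\end{equation}

After passing to a subsequence, $\mathcal B$ consists of a fixed number of ordered sequences $l=l(i)$, and each $u_{l+j}$, $j\in\mathbb Z$, converges as $i\to\infty$. Call $l$ \emph{active} if one of these limits is positive. By dominated convergence, an inactive $l$ contributes $o(1)$ to \eqref{uk}. Since $|\bE|(x_i)\to1$, some $l$ is active. Let $l_i$ be the smallest active one. Then $l_i\to\infty$, because $u_k\to0$ for each fixed $k$. Summing the geometric series in \eqref{uk}, we find
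\begin{equation}\label{decay}
u_k\le o(1)+C2^{-(l_i-k)/m}\qquad\text{for }k\le l_i .
\end{equation}

\emph{Step 3: the limit two-form.} Choose points with $r$ comparable to $2^{-l_i}$ and $|\bE|\ge c$. Rescale by $4^{l_i}$ at these points to obtain a Ricci-flat ALE orbifold $Z$. In the rescaled metrics $|F|\le C4^{-l_i}$, so $\Lambda^+$ is flat on $Z_{\rm reg}$. By \eqref{reg} and \eqref{Rplus}, $4^{l_i}F$ converges locally uniformly to a bounded, nonzero, anti-self-dual form $\beta$ with values in $\mathfrak{so}(\Lambda^+)$. It is smooth, and closed by the Bianchi identity. Far out in $Z$, the rescaled curvature radius is comparable to $\rho$, so \eqref{decay} gives $|\beta|\le C\rho^{-1/m}$. On the finite universal cover of $Z_{\rm reg}$, a parallel frame turns $\beta$ into three ordinary two-forms.

We show that they are exact. Sweep out a smooth map $S^2\to Z_{\rm reg}$ by based loops $\gamma_s(u)$, $s,u\in[0,1]$, with $\gamma_0$ and $\gamma_1$ constant, and transplant it to $M_i$. Let $\Pi_{s,u}$ be parallel transport in $\Lambda^+$ along $\gamma_s|_{[0,u]}$. The holonomy $P_s=\Pi_{s,1}$ satisfies
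\[P_s^{-1}\partial_sP_s=\pm\int_0^1\Pi_{s,u}^{-1}F(\partial_s\gamma,\partial_u\gamma)\Pi_{s,u}\,du .\]
Hence $P_s=I+O(4^{-l_i})$. Since $P_0=P_1=I$, we get $\iint\Pi^{-1}F\,\Pi=O(16^{-l_i})$. Multiplying by $4^{l_i}$ and passing to the limit shows that $\beta$ has zero integral over every sphere in the universal cover. By the Hurewicz theorem its components are exact there. Lemma \ref{vanish} gives $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
If there is no such $C$, Lemma \ref{pick} gives a Ricci blow-up sequence which satisfies (i) and has $\int_X|W^+|^2\le\varepsilon_0$. On the Ricci-flat orbifold $X$ we have $-\Delta|W^+|\le C|W^+|^2$ and $\|u\|_{L^4}^2\le C_S\|\nabla u\|_{L^2}^2$. Testing with $\chi^2|W^+|$ gives, for small $\varepsilon_0$,
\[\|\chi W^+\|_{L^4}^2\le C\int|\nabla\chi|^2|W^+|^2 .\]
Letting the cutoff exhaust $X$ gives (ii). This contradicts Proposition \ref{key}.
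\end{proof}

\section{Approximate Ricci flows}

\subsection{An explicit family of scalar-flat metrics}
Let $\sigma_1^2+\sigma_2^2$ be the unit round metric on $S^2$, and let $\sigma_3=d\psi+\cos\theta\,d\varphi$ with $\psi\in\RR/2\pi\mathbb Z$. These forms are a coframe on $\mathbb{RP}^3$. For small $a\ge0$ and $x\ge a$ put
\begin{equation}\label{ga}
\begin{gathered}
g_a=\frac{b^2}{q}dx^2+b^2(\sigma_1^2+\sigma_2^2)+\frac{4q}{b^2}\sigma_3^2,\\
b^2=x(x+2),\qquad q=(x-a)(x+a+a^2).
\end{gathered}
\end{equation}
These metrics belong to the classical Riemannian Reissner--Nordstr\"om--NUT family, and $g_0$ is Taub--NUT modulo $\mathbb Z_2$. On functions of $x$, $\Delta u=b^{-2}(qu')'$.

Let $e_0,\dots,e_3$ be the orthonormal coframe along $dx,\sigma_1,\sigma_2,\sigma_3$, and put $S=e_1^2+e_2^2-e_0^2-e_3^2$. The Ricci tensor is diagonal, with
\begin{align*}
\Ric_{11}=\Ric_{22}&=b^{-2}-2qb^{-6}-\Delta\log b,\\
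\Ric_{00}=\Ric_{33}&=2qb^{-6}-\tfrac12\Delta\log(q/b^2).
\end{align*}
Evaluating these expressions gives
\begin{equation}\label{Rica}
\Ric(g_a)=\frac{b^2-(1+x)q'+q}{b^4}\,S=-\frac{a^2(2+a)}{b^4}\,S .
\end{equation}

We compare different $a$ in the volume coordinate $v=P(x)-P(a)$, where $P(x)=x^2+x^3/3$, so that $dv=b^2dx$. Since $q'(a)=b^2(a)$, the radial and fibre terms of $g_a$ are asymptotic to $b^{-2}(dv^2/v+4v\sigma_3^2)$ as $v\to0$. So for $a>0$, $g_a$ is a smooth metric on the fixed manifold $T^*S^2$, with fibre radius $\sqrt v$. At fixed $v$,
\[\partial_ax=\frac{a(a+2)}{b^2},\qquad\partial_aq=\frac{a(x-a)^2(2+2x+a)}{b^2}.\]
Since $g_{vv}=1/(qb^2)$, it follows that
\begin{equation}\label{exact}
a\partial_ag_a+2\Ric(g_a)=\frac{2a^2(2+a)x}{b^4}\,S+\frac{a^2(x-a)(2+2x+a)}{(x+a+a^2)b^2}\,(e_3^2-e_0^2).
\end{equation}
The right side is $O(a^2/x)$, whereas each term on the left has size $a^2/x^2$. So $g_a$ with $\dot a=a$ is an approximate Ricci flow.

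In the coordinate $v/a^2$, the family $a^{-1}g_a$ is smooth up to $a=0$. Its limit is the Eguchi--Hanson metric
\[g_{EH}=\frac{2y\,dy^2}{y^2-1}+2y(\sigma_1^2+\sigma_2^2)+\frac{2(y^2-1)}{y}\sigma_3^2,\qquad y=\lim x/a,\]
and $a\partial_ag_a$, rescaled in the same way, converges to $\kappa_\infty=y^{-2}S$.

\subsection{Gluing into a Gibbons--Hawking orbifold}
Fix a unit vector $z_0\in\RR^3$. Let $(O,g_O)$ be the Gibbons--Hawking space \cite{GH}
\[g_O=V|dz|^2+V^{-1}\Theta^2,\qquad V=\frac2{|z|}+\frac1{|z-z_0|},\qquad d\Theta=*dV,\]
with circle fibres of period $4\pi$. It is a hyperk\"ahler ALE orbifold asymptotic to $\RR^4/\mathbb Z_3$, with one singular point $\RR^4/\{\pm1\}$ over $z=0$. The metric $g_0$ has the same form, with $V_0=1+2/|z|$ and $\Theta_0=2\sigma_3$. Its radial coordinate is $\xi=|z|$, where $P(\xi)=v$.

Let $N$ be $O$ with the singular point replaced by the sphere $\{v=0\}$. The circle action $\partial_\psi$ extends to $N$. Put
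\[\varrho=(a+|z|)^{1/2},\qquad\hat\varrho=\min\{\varrho,1\}.\]
Near the sphere, $\varrho^2$ is comparable to $x$. We write $T=O(w)$ if $|\nabla^jT|\le C_jw\varrho^{-j}$ for all $j$.

The function $V-V_0$ is smooth and vanishes at $z=0$. We may also take $\Theta-\Theta_0$ to be a smooth one-form on $\RR^3$ vanishing there. As $V_0$ is comparable to $1/\xi$, and as $x-\xi=O(a^2/\xi)$, we have for $a\le\xi\le1/2$
\begin{equation}\label{diff}
g_O-g_0=O(\varrho^4),\qquad g_a-g_0=O(a^2\varrho^{-4}).
\end{equation}
Fix a small $\xi_0>0$ and a cutoff $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define $\bar g_a=g_O$ for $|z|\ge2\xi_0$, and elsewhere
\[\bar g_a=g_0+\chi(\xi/\xi_0)(g_a-g_0)+(1-\chi(\xi/a))(g_O-g_0).\]
This is a smooth circle-invariant metric on $N$, equal to $g_a$ for $\xi\le a$. It has bounded geometry at scale $\varrho$, uniformly for small $a$. Put
\[\kappa=a\partial_a\bar g_a,\qquad f=\kappa+2\Ric(\bar g_a).\]

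\begin{lemma}[Error estimate]\label{error}
The tensors $\kappa$ and $f$ are supported in $\{|z|\le2\xi_0\}$, and
\[\kappa=O(a^2\varrho^{-4}),\qquad f=O(a^2\varrho^{-2}),\qquad R(\bar g_a)=O(a^2\varrho^{-2}).\]
In particular $\|\kappa\|_{L^2}\le Ca$ and $\|\varrho f\|_{L^2}\le Ca^2$.
\end{lemma}

\begin{proof}
For $\xi\le a$ use \eqref{Rica} and \eqref{exact}. For $a\le\xi\le2a$, both $\bar g_a-g_a$ and $a\partial_a(\bar g_a-g_a)$ are $O(a^2)$, which changes $f$ and $R$ by $O(a^2\varrho^{-2})$. For $2a\le\xi\le\xi_0$ we have $\bar g_a=g_0+k_1+k_2$, where $k_1=g_a-g_0$ and $k_2=g_O-g_0$. By \eqref{diff}, the mixed difference
\[\Ric(g_0+k_1+k_2)-\Ric(g_0+k_1)-\Ric(g_0+k_2)+\Ric(g_0)\]
is $O(\varrho^{-2}\cdot a^2\varrho^{-4}\cdot\varrho^4)$, and its last two terms vanish. The same argument applies to $R$. For $\xi_0\le\xi\le2\xi_0$ we have $\bar g_a=g_O+O(a^2)$.
\end{proof}

From now on, norms and inner products without subscripts are those of $L^2(\bar g_a)$. Put $\cQ(h)=-\langle\Delta_Lh,h\rangle$ and $\|h\|_*^2=\|\nabla h\|^2+\|h/\varrho\|^2$.

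\begin{lemma}[Coercivity]\label{coercive}
For small $a$, Hardy's inequality $\|u/\varrho\|\le C\|\nabla u\|$ holds on $(N,\bar g_a)$. Moreover every circle-invariant symmetric two-tensor $h\in H^1$ satisfies
\[\cQ(h)+\tfrac12a^{-3}\langle h,\kappa\rangle^2+\tfrac12\|h\|^2\ge c\|h\|_*^2 .\]
\end{lemma}

\begin{proof}
On a hyperk\"ahler four-manifold with parallel self-dual forms $\Omega_1,\Omega_2,\Omega_3$, write $h=ug+\sum\Omega_j\circ\beta_j$ with $\beta_j$ anti-self-dual. Then $-\Delta_L$ acts as the Hodge Laplacian on $u$ and on each $\beta_j$, as in \cite{Bi}. So $\cQ\ge0$. On $O$ we also have $\cQ(h)\ge\|\nabla h\|^2-C\|h\|^2$. A convex combination and Hardy's inequality on the ALE space $O$ give
\begin{equation}\label{coO}
\cQ(h)+\tfrac12\|h\|^2\ge c\|h\|_*^2\qquad\text{on }O .
\end{equation}

On the Eguchi--Hanson space we claim that, for invariant $h$,
\begin{equation}\label{coEH}
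\cQ(h)+\tfrac14\langle h,\kappa_\infty\rangle^2\ge c\|h\|_*^2 .
\end{equation}
The curvature term and the pairing with $\kappa_\infty$ are compact with respect to $\|\nabla h\|$, because they decay like $\rho^{-6}$ and $\rho^{-4}$. So if \eqref{coEH} fails, there is an invariant $h\ne0$ with $\|h\|_*<\infty$, $\cQ(h)=0$ and $\langle h,\kappa_\infty\rangle=0$. Then $u=0$, and the $\beta_j$ are closed and tend to zero at infinity. Since $H^2(T^*S^2)=\RR$, Lemma \ref{vanish} shows that each $\beta_j$ is a multiple of the closed invariant form $\beta_0=y^{-2}(e_0\wedge e_3-e_1\wedge e_2)$. The circle fixes $\Omega_1=e_0\wedge e_3+e_1\wedge e_2$ and rotates $\Omega_2,\Omega_3$. So $h$ is a multiple of $\Omega_1\circ\beta_0=\pm\kappa_\infty$, a contradiction.

Choose invariant cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_j|\le C/(\varrho|\log a|)$, such that $\chi_1=1$ for $|z|\le a^{2/3}$ and $\chi_1=0$ for $|z|\ge a^{1/3}$. On the support of $\chi_1$ we have $\bar g_a=ag_{EH}+O(a^{1/3})$. On the support of $\chi_2$ we have $\bar g_a=g_O+O(a^{2/3})$. Also
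\[\cQ(h)=\cQ(\chi_1h)+\cQ(\chi_2h)-\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|h|^2 .\]
With $\kappa_\infty$ scaled to $ag_{EH}$, dominated convergence gives $\|\varrho(\kappa-\chi_1\kappa_\infty)\|^2=o(a^3)$. Apply \eqref{coEH}, scaled by $a$, to $\chi_1h$ and \eqref{coO} to $\chi_2h$. All errors are $o(1)\|h\|_*^2$, which proves the second assertion. The same localization proves Hardy's inequality.
\end{proof}

\section{Growth of the bubble}

\begin{proposition}\label{growth}
There are $a_1,c,C>0$ with the following property. Let $0<a_0<a_1$ and $\bar a(t)=a_0e^t$. The Ricci flow starting from $\bar g_{a_0}$ exists with bounded curvature as long as $\bar a(t)\le a_1$, and
\[-Ca_0\le R(\cdot,t)\le C\bar a(t).\]
Every time interval of length one in this range contains a time $t_*$ at which $|\Ric|\ge c$ on a set of diameter at most $C$ and volume at least $c\,\bar a(t_*)^2$.
\end{proposition}

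\begin{proof}
\emph{Step 1: the equation.} We solve the Ricci--DeTurck flow for $g=\bar g_{a(t)}+h$ with the moving background $\bar g_{a(t)}$. The parameter is determined by
\[\dot a=(1+\lambda)a,\qquad\lambda=a^{-3}\langle h,\kappa\rangle,\qquad a(0)=a_0,\quad h(0)=0 .\]
The equation for $h$ is
\begin{equation}\label{heq}
\partial_th=\Delta_Lh+\mathcal N(h)-f-\lambda\kappa,
\end{equation}
where $\mathcal N(h)=\nabla(h*\nabla h)+\nabla h*\nabla h+\Rm*h*h$, with coefficients depending smoothly on $h$. For a given $a(t)$ this is a strictly parabolic system with compactly supported source. The coupling through $\lambda$ has order zero, so a contraction argument gives a unique short-time solution in $H^k$ for large $k$. It is circle invariant, and it continues while $h$ is small in $L^\infty$ and $a$ is small and positive. Pulling $g$ back by the flow of minus the DeTurck vector field gives the Ricci flow from $\bar g_{a_0}$. It suffices to prove the estimates for $g$.

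\emph{Step 2: the energy estimate.} Put $\cE=a^{-4}\|h\|^2$. By Lemma \ref{error}, $|\lambda|\le C\sqrt\cE$. Consider the maximal interval on which
\[\bar a\le a_1,\qquad a\le4a_1,\qquad|h|\le\delta_0,\qquad\cE\le2C_1 .\]
We choose $\delta_0$ small, then $C_1$ large, and finally $a_1$ small.

Pair \eqref{heq} with $h$. The last term gives $-a^3\lambda^2$. Moreover
\[|\langle\mathcal N(h),h\rangle|\le C\delta_0\|h\|_*^2,\qquad|\langle f,h\rangle|\le Ca^2\|h\|_* .\]
The motion of the background contributes at most
\[C(1+|\lambda|)\int|\kappa||h|^2\le Ca(1+|\lambda|)\|h\|_*^2 .\]
By Lemma \ref{coercive},
\[\frac d{dt}\|h\|^2+c\|h\|_*^2+a^3\lambda^2\le\|h\|^2+Ca^4 .\]
Using $\dot a=(1+\lambda)a$ and $4|\lambda|\cE\le\lambda^2/(2a)+8a\cE^2$, we obtain
\begin{equation}\label{energy}
\dot\cE+c\,a^{-4}\|h\|_*^2+\frac{\lambda^2}{2a}\le-3\cE+8a\cE^2+C .
\end{equation}
The constant $C$ here is independent of $C_1$. Hence $\cE\le C_1$ and $|\lambda|\le C$. On every interval $I$ of length at most one,
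\begin{equation}\label{unit}
\int_I\big(a^{-4}\|h\|_*^2+a^{-1}\lambda^2\big)\,dt\le C .
\end{equation}
In particular $\int_I|\lambda|\le C\sup_I\sqrt a$. This first gives $a(s)\le2a(t)e^{-(t-s)/2}$ for $s\le t$. Summing over unit intervals then gives $\int_0^t|\lambda|\le C\sqrt{a(t)}$. Therefore
\[\tfrac12\bar a\le a\le2\bar a .\]

\emph{Step 3: pointwise estimates.} Apply the interior estimates for the Ricci--DeTurck system on parabolic cylinders of size $c\hat\varrho$. They hold up to $t=0$, since $h(0)=0$. We have $\|h\|\le Ca^2$, and the source is $O(a^2\varrho^{-4})$. This gives
\begin{equation}\label{ptw}
|\nabla^jh|\le C_ja^2\hat\varrho^{-2-j},\qquad|\Ric(g)|\le Ca^2\hat\varrho^{-4}.
\end{equation}
In particular $|h|\le Ca<\delta_0/2$. The last three conditions defining the interval have now been improved, so the solution exists until $\bar a=a_1$.

\emph{Step 4: the scalar curvature.} The lower bound holds at $t=0$ by Lemma \ref{error} and is preserved. For the upper bound, let $\Box=\partial_t-\Delta_g-\nabla_U$, where $U=O(a^2\hat\varrho^{-3})$ is the DeTurck vector field. Then $\Box R=2|\Ric|^2$. For $x\le1$,
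\[\Delta_{g_a}x^{-1/2}=-\frac{(qx^{-3/2})'}{2b^2}\le-\frac{x^{-1/2}}{4b^2}\le-\frac1{12}x^{-3/2}.\]
For $\xi\le\xi_0$ we have $g-g_a=O(x)$, $|U|\le Cx^{1/2}$ and $|\partial_tx|\le Cx$, by \eqref{diff}, \eqref{ptw} and $a\le x$. So $\Box x^{-1/2}\ge\frac1{12}x^{-3/2}-Cx^{-1/2}$ there. Hence $\phi=\chi(\xi/\xi_0)x^{-1/2}$ satisfies $\Box\phi\ge c\hat\varrho^{-3}-C$ on $N$. For a large constant $B$, the function $w=\bar a^{3/2}(\phi+B)$ therefore satisfies
\[\Box w\ge c\,\bar a^{3/2}\hat\varrho^{-3}\ge c'a^4\hat\varrho^{-8},\qquad c\,\bar a^{3/2}\hat\varrho^{-1}\le w\le C\bar a .\]
By \eqref{ptw}, Lemma \ref{error} and the maximum principle, $R\le Cw\le C\bar a$.

\emph{Step 5: the Ricci curvature.} By \eqref{unit}, each unit interval contains a time $t_*$ with $\|h\|_*^2\le Ca^4$. The set $\{x\le3a\}$ has volume comparable to $a^2$, and $\int|h|^2\le Ca^5$ on it. So $h/a$ has mean square $O(a)$ there. By \eqref{ptw}, $h/a$ is also bounded in $C^3$ at scale $\sqrt a$. Interpolation shows that $|\Ric(g)-\Ric(\bar g_a)|\to0$ on $\{x\le2a\}$ as $a\to0$. On this set $|\Ric(\bar g_a)|\ge c$, by \eqref{Rica} and \eqref{diff}. Decreasing $a_1$ finishes the proof.
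\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}$(a)$]
Passing to the orientation cover, we may assume that $M$ is oriented. If the bound fails, Lemma \ref{pick} gives a Ricci blow-up sequence. We verify (i) and (ii) of Proposition \ref{key} for a suitable orientation.

Let $Z$ be $X$ or a limit of further rescalings near $x_i$. By Theorem \ref{bamler} and Lemma \ref{cones}, its tangent cone at infinity is $\RR^4/\Gamma$ with $|\Gamma|\le2$. A singular point has volume density at most $1/2$. By rigidity in the Bishop--Gromov inequality, $Z=\RR^4$ if $\Gamma$ is trivial, and $Z=\RR^4/\{\pm1\}$ if $Z$ is singular. In the remaining case $Z$ is the Eguchi--Hanson space, by Theorem \ref{yan}. In particular $X=\RR^4/\{\pm1\}$, which gives (ii).

Let $t_i\in[-\tau_0,0]$ be arbitrary, and work at time $t_i$. Let $y_i$ be a maximum point of $|\Rm|$ on $\bar D$, with value $\delta_i^{-2}$. Then $\delta_i\to0$ by \eqref{reg}. The limit at $y_i$ at scale $\delta_i$ is smooth and not flat, hence Eguchi--Hanson. One half of its Weyl tensor vanishes, say $W^+$ along a subsequence. We claim that
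\[\sup_Dr^2|W^+|\to0 .\]
Suppose that $r^2|W^+|(y_i')\ge c$, and put $s_i=d(y_i,y_i')$. Then $s_i\to0$, because $X$ is flat, and $s_i/\delta_i\to\infty$, because $W^+=0$ on the bubble. At scale $s_i$ the points $y_i$ converge to a singular point. So this limit is $\RR^4/\{\pm1\}$, and $y_i'$ converges to a flat regular point. Since $r(y_i')\le Cs_i$, this is a contradiction.

By \eqref{vol} and Lemma \ref{neck}, $\int_D|\Rm|r^{-2}\le C\sum_k\omega_k\le C$. The claim therefore gives $\int_D|W^+|^2\to0$. On the other hand $\int_D|W^-|^2\ge c_0$ for large $i$, where $c_0$ is half the energy of the bubble.

Since the $t_i$ were arbitrary, for large $i$ and every $t\in[-\tau_0,0]$ one of the two integrals $\int_D|W^\pm|^2$ is at least $c_0$ and the other is less than $\frac12\min\{c_0,\varepsilon_0\}$. By continuity in $t$, the small one has the same sign at all times. This gives (i) for one orientation, contradicting Proposition \ref{key}.
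\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(b)$]
By Lemma \ref{cones}, every cone in $\cX$ which splits off $\RR^{n-4}$ is Euclidean. If $n=4$, no space in $\cX$ is singular, so the curvature is uniformly bounded. Let $n\ge5$, and choose $d$ with $n-5<d<n-p$.

We use Federer's dimension reduction. If some space in $\cX$ had a singular set of positive $\mathcal H^d$ measure, then taking successive tangent cones at density points off the axis would give a singular cone in $\cX$ splitting off $\RR^k$ with $k\ge d$. Then $k\ge n-4$, which is impossible. So in every $X\in\cX$ the singular set of a closed unit ball is covered by finitely many open balls with $\sum s_j^d<1/2$.

Theorem \ref{bamler} and a contradiction argument now give $\theta,s_0>0$ with the following property. For every flow in $\cF(n,A,Y)$, every $t\in[-1,0]$ and every $s\le s_0$, the set $B(x,s)\cap\{r_{\Rm}\le\theta s\}$ is covered by balls with radii $s_j\ge\theta s$ and $\sum s_j^d\le s^d/2$.

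Given a small $\delta>0$, cover $B(x,1)$ by boundedly many balls of radius $s_0$, and apply this property repeatedly to each ball of radius at least $\delta/\theta$. We obtain a cover of $B(x,1)\cap\{r_{\Rm}\le\delta\}$ by balls of radius less than $\delta/\theta$ with $\sum s_j^d\le C$. By \eqref{basic}, this set has volume at most $C\delta^{n-d}$. Since $n-d>p$, the function $r_{\Rm}^{-p}$ has bounded integral over $B(x,1)$. The estimate follows from \eqref{wang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
First let $n=4$. For $(a)$, take a small $s>0$ and put $a_0=s\exp(-s^{-2})$. Proposition \ref{growth} gives a flow on $N\times[0,s^{-2}]$ with $-Ca_0\le R\le Cs$. It also gives a time $t_*\in[s^{-2}-1,s^{-2}]$ at which $|\Ric|\ge c$ on a set of bounded diameter and volume at least $cs^2$.

Note that $a_0s^{-2}\to0$ as $s\to0$. By Lemmas \ref{LS} and \ref{close}, for small $s$ there is a compact flow $g_L$ with $|R|\le2Cs$, with the same property at time $t_*$ after decreasing $c$, and with $\nu[g_L(0),2s^{-2}]\ge-Y$. Put $K=2C/A$ and
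\[\tilde g(t)=Ks\;g_L\Big(t_*+\frac t{Ks}\Big),\qquad t\in[-2,0].\]
This is defined for small $s$, and $|R(\tilde g)|\le A$. By monotonicity,
\[\nu[\tilde g(-2),4]\ge\nu\Big[g_L(0),\,t_*+\frac2{Ks}\Big]\ge-Y .\]
At time $0$ we have $|\Ric(\tilde g)|\ge c/(Ks)$ on a set of volume at least $cK^2s^4$, whose diameter tends to zero. This proves $(a)$.

For $(b)$, apply Lemma \ref{close} to the static flow $s^2g_{EH}$, which satisfies $LS(\log2)$.

For $n>4$, run the construction with a slightly smaller $Y$ and take the product with a large flat torus. The entropy of a product is at least the sum of the entropies of the factors, and that of the torus tends to zero as it grows.
\end{proof}

\appendix
\section{Entropy and compactification of the examples}

For a compactly supported function $u$ on a four-manifold, put
\[\cL_\tau(u)=\int\big(4\tau|\nabla u|^2-u^2\log u^2\big)+\|u\|^2\big(\log\|u\|^2-2\log(4\pi\tau)-4\big).\]
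We say that $LS(Y)$ holds if $\cL_\tau(u)\ge-Y\|u\|^2$ for all $u$ and all $\tau>0$. An error $\delta\tau\|\nabla u\|^2$ can be absorbed by multiplying $\tau$ by $1+\delta/4$, at a cost $O(\delta)$ in $Y$. Hence a $(1+\delta)$-bi-Lipschitz change of metric also costs $O(\delta)$.

A complete manifold with $\Ric\ge0$ and asymptotic volume ratio $\vartheta>0$ satisfies $LS(-\log\vartheta)$ \cite{BKT}. So $g_{EH}$ satisfies $LS(\log2)$. The regular part of $O$ is a smooth limit of three-center Gibbons--Hawking manifolds, and so satisfies $LS(\log3)$.

Let $\chi_1^2+\chi_2^2=1$, and let $\mathcal A$ be the set where both functions are nonzero. The inequality $-\sum\chi_j^2\log\chi_j^2\le\log2$ and the superadditivity of $m\log m$ give
\begin{equation}\label{ims}
\cL_\tau(u)\ge\cL_\tau(\chi_1u)+\cL_\tau(\chi_2u)-\int_{\mathcal A}\big(4\tau|\nabla\chi_1|^2+4\tau|\nabla\chi_2|^2+\log2\big)u^2 .
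\end{equation}

\begin{lemma}[Entropy of the glued metric]\label{LS}
For every $\eta>0$, the metric $\bar g_a$ satisfies $LS(\log3+\eta)$ when $a$ is small.
\end{lemma}

\begin{proof}
Fix $J$. Take $J$ pairs of cutoffs with $|\nabla\chi|\le C/\varrho$, whose sets $\mathcal A$ lie in the disjoint shells $2^j\sqrt a<|z|<2^{j+1}\sqrt a$, $1\le j\le J$. As $a\to0$, the inner and outer pieces become $(1+o(1))$-bi-Lipschitz to pieces of $ag_{EH}$ and $g_O$. Average \eqref{ims} over the $J$ pairs and use Hardy's inequality from Lemma \ref{coercive}. This gives
\[\cL_\tau(u)\ge-(\log3+o(1))\|u\|^2-CJ^{-1}\big(\tau\|\nabla u\|^2+\|u\|^2\big).\]
Choose $J$ large and then $a$ small.
\end{proof}

\begin{lemma}[Compactification]\label{close}
Let $(N^4,g(t))$, $t\in[0,T]$, be a complete Ricci flow with bounded curvature. Suppose that $g(0)$ is ALE, satisfies $LS(Y')$ with $Y'\ge0$, and has $R\ge-\delta$. Then there are compact Ricci flows $g_L(t)$ on $[0,T]$ which converge to $g(t)$ in the pointed smooth sense as $L\to\infty$, with
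\[\limsup\sup|R(g_L)|\le\sup|R(g)|,\qquad\liminf\nu[g_L(0),T']\ge-Y'-\delta T'\]
for every $T'>0$.
\end{lemma}

\begin{proof}
Let $\RR^4/\Gamma$ be the cone at infinity. On the double of a large compact piece of $N$, fix a metric $g'$ for which a separating collar is the flat annulus $\{1/2<\rho<4\}\subset\RR^4/\Gamma$. Scale $g'$ by $L^2$. Replace its inner side by $\{\rho\le3L\}\subset(N,g(0))$, interpolating on $2L\le\rho\le3L$. This defines $g_L(0)$.

These metrics have uniformly bounded geometry, and each pointed limit is $(N,g(0))$ or flat $\RR^4$. Suppose that $\max|\Rm(g_L)|$ first reached $\sup|\Rm(g)|+1$ at some time in $[0,T]$, for a sequence $L\to\infty$. Hamilton's compactness theorem at the maximum points would give a complete flow of bounded curvature starting from $g(0)$ or from $\RR^4$ and attaining this value. This contradicts uniqueness \cite{CZ}. So for large $L$ the flows exist on $[0,T]$ with bounded curvature, and every pointed limit is $g(t)$ or flat. This proves the convergence and the bound on $R$.

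For the entropy, average \eqref{ims} over $J$ disjoint shells in $L\le\rho\le2L$, with $|\nabla\chi|\le CJ/L$. The inner piece satisfies $LS(Y')$. The outer piece is $(1+o(1))$-bi-Lipschitz to a piece of $L^2g'$. On it, $\cL_\tau(u)\ge-o(1)\|u\|^2$ for $\tau\le T'$, because $\nu[g',\tau]\to0$ as $\tau\to0$ \cite[\S3.1]{P}. Finally $\tau R\ge-\delta T'-o(1)$. Let $L\to\infty$ and then $J\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A89} M. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989).
\bibitem{A90} M. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).
\bibitem{BKT} Z. Balogh, A. Krist\'aly and F. Tripaldi, \emph{Sharp log-Sobolev inequalities in ${\sf CD}(0,N)$ spaces with applications}, J. Funct. Anal. 286 (2024).
\bibitem{B17} R. Bamler, \emph{Structure theory of singular spaces}, J. Funct. Anal. 272 (2017).
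\bibitem{B18} R. Bamler, \emph{Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. 188 (2018).
\bibitem{BZ} R. Bamler and Q. S. Zhang, \emph{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017).
\bibitem{Ba} S. Bando, \emph{Bubbling out of Einstein manifolds}, Tohoku Math. J. 42 (1990).
\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).
\bibitem{Bi} O. Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein. I}, Invent. Math. 192 (2013).
\bibitem{BK} S. Brendle and N. Kapouleas, \emph{Gluing Eguchi--Hanson metrics and a question of Page}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{C} X. Cao, \emph{Curvature pinching estimate and singularities of the Ricci flow}, Comm. Anal. Geom. 19 (2011).
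\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).
\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).
\bibitem{DO} A. Deruelle and T. Ozuch, \emph{Orbifold singularity formation along ancient and immortal Ricci flows}, arXiv:2410.16075.
\bibitem{GH} G. Gibbons and S. Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B 78 (1978).
\bibitem{H} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).
\bibitem{HZ} X. Huang and W. Zhang, \emph{$L^2$ curvature bounds on Ricci flows with bounded scalar curvature up to dimension 7}, arXiv:2610.10575.
\bibitem{JN} W. Jiang and A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021).
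\bibitem{K} D. Knopf, \emph{Estimating the trace-free Ricci tensor in Ricci flow}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem{O1} OpenAI, \emph{Bounded scalar curvature and smooth extension of four-dimensional Ricci flow}, preprint (2026), github.com/openai/math.
\bibitem{O2} OpenAI, \emph{A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup}, preprint (2026), github.com/openai/math.
\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{S} M. Simon, \emph{Some integral curvature estimates for the Ricci flow in four dimensions}, arXiv:1504.02623.
\bibitem{W} B. Wang, \emph{On the conditions to extend Ricci flow (II)}, Int. Math. Res. Not. (2012).
\bibitem{Y} H. Yan, \emph{The order-two case of the Bando--Kasue--Nakajima conjecture}, arXiv:2612.35439.
\bibitem{Z1} Q. S. Zhang, \emph{A uniform Sobolev inequality under Ricci flow}, Int. Math. Res. Not. (2007).
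\bibitem{Z2} Q. S. Zhang, \emph{Bounds on volume growth of geodesic balls under Ricci flow}, Math. Res. Lett. 19 (2012).
\end{thebibliography}
\end{document}
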